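\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{satz}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Blaschke--Santal\'o Inequalities for Minkowski\\[0.1cm] Endomorphisms without Monotonicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize\noindent{\bf Abstract.}
Hofst\"atter and Schuster proved that Euclidean balls maximize the volume product associated with a monotone Minkowski endomorphism. Here, arbitrary Minkowski endomorphisms are considered. Those for which balls are the only maximizers are shown to form an open convex cone, so that the sharp inequality extends to endomorphisms which are not even weakly monotone. All endomorphisms whose volume product is unbounded or has no maximizer are determined, which solves a problem of Hofst\"atter and Schuster. Finally, with polarity taken at the Santal\'o point, every Minkowski endomorphism is shown to satisfy the inequality up to a factor whose $n$th root tends to one.
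\end{quote}

\section{Introduction}

Among convex bodies of given volume, ellipsoids have the largest polar bodies. To be precise, let $\Kn$ be the space of non-empty compact convex sets in $\mathbb{R}^n$, where $n\geq 3$ throughout, and write $|\cdot|$ for volume and $B^n$ for the unit ball. If $K\in\Kn$ has interior points and $K^{\mathbf s}$ is its polar body with respect to the Santal\'o point, then the \emph{Blaschke--Santal\'o inequality} reads
\begin{equation}\label{BS}
|K||K^{\mathbf s}|\leq |B^n|^2 .
\end{equation}
Hofst\"atter and Schuster \cite{HS} found that (\ref{BS}) governs a large family of isoperimetric inequalities, indexed by operators that were first studied by Schneider \cite{Sch74}.

\medskip
\noindent{\bf Definition} \emph{A \emph{Minkowski endomorphism} is a continuous, translation invariant and $\mathrm{SO}(n)$ equivariant map $\Phi:\Kn\to\Kn$ with $\Phi(K+L)=\Phi K+\Phi L$. It is \emph{non-trivial} if $\Phi B^n\neq\{o\}$ and \emph{normalized} if $\Phi B^n=B^n$.}
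\medskip

One calls $\Phi$ \emph{monotone} if it preserves inclusions, and \emph{weakly monotone} if it does so for bodies whose Steiner point $s(K)$ is the origin. Two monotone examples are $\Delta K=\frac12(K-K)$ and the projection body operator of order one, given in terms of support functions by letting $h(\Pi_1K,u)$ be half the mean width of $K|u^\perp$ in $u^\perp$. The maps
\[\J_{a,b}K=a(K-s(K))+b(s(K)-K),\qquad a,b\geq0,\]
are weakly monotone. Dorrek \cite{Dorrek} discovered that there are Minkowski endomorphisms which are not weakly monotone. No classification of these is known, but the following representation holds. A measure on $\Sp$ is \emph{zonal} if it is invariant under the rotations fixing a pole $\bar e$.

\medskip
\noindent{\bf Theorem} (Kiderlen \cite{Kiderlen}, Dorrek \cite{Dorrek}) \emph{For each Minkowski endomorphism $\Phi$ there is a unique signed zonal measure $\mu$ with barycenter $o$ such that $h(\Phi K,\cdot)=h(K,\cdot)\ast\mu$ for all $K\in\Kn$. Its total variation is at most $C_n\,\mu(\Sp)$. Monotonicity of $\Phi$ is equivalent to $\mu\geq0$.}
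\medskip

As in \cite{HS}, the cone of Minkowski endomorphisms carries the topology of weak convergence of these \emph{generating measures}. If $\Phi$ is non-trivial and $K$ has interior points, then $o\in\mathrm{int}\,\Phi K$ (see Section 3). We write $\Phi^\circ K$ for the polar body of $\Phi K$ with respect to $o$, and call the function $|K||\Phi^\circ K|$ on such bodies the \emph{volume product} of $\Phi$.

\medskip
\noindent{\bf Theorem} (Hofst\"atter and Schuster \cite[Theorem 1]{HS}) \emph{The volume product of a non-trivial monotone Minkowski endomorphism $\Phi$ is maximized precisely by the Euclidean balls, unless $\Phi$ is a multiple of $\Delta$, in which case it is maximized precisely by the ellipsoids.}
\medskip

The proof applies Jensen's inequality to $\mu$ and gives no information once $\mu$ changes sign. In fact, the volume product of $\J_{1,0}$ is unbounded \cite[Theorem 4.1]{HS}. Hofst\"atter and Schuster asked whether this happens for any endomorphism other than $\J_{a,0}$ and $\J_{0,b}$. Together with Kniefacz \cite{HKS}, they gave a positivity condition which is sufficient for the existence of maximizers, and found endomorphisms whose maximizers are not balls.

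In this article we make no monotonicity assumption. Our first result extends the sharp inequality in every direction away from the monotone endomorphisms, except at $\Delta$, where this is impossible.

\begin{satz}\label{T1}
The non-trivial Minkowski endomorphisms whose volume product is maximized precisely by the Euclidean balls form an open convex subcone of the cone of all Minkowski endomorphisms. In particular, this subcone is a neighborhood of each monotone Minkowski endomorphism which is not a multiple of $\Delta$. Every neighborhood of $\Delta$ contains endomorphisms for which balls are not maximizers.
\end{satz}

For example, there is an $\varepsilon_n>0$ such that balls are the only maximizers for $\Pi_1+\varepsilon\Psi$ whenever $0<\varepsilon\leq\varepsilon_n$ and $\Psi$ is \emph{any} normalized Minkowski endomorphism. For $\Psi=\J_{1,0}$, this map is not monotone. If $\Psi$ is one of the smooth even examples of Brauner and Ortega-Moreno \cite[Theorem~4.5]{BOM}, it is not weakly monotone.

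The second result answers the question from \cite{HS} and replaces the sufficient condition of \cite{HKS} for endomorphisms by a necessary and sufficient one.

\begin{satz}\label{T2}
Let $\Phi$ be a non-trivial Minkowski endomorphism.
\begin{enumerate}
\item[(i)] If $\Phi$ is not of the form $\J_{a,b}$, then its volume product attains a maximum. Moreover, $B^n$ is a strict local maximizer in the Hausdorff metric, up to translations and dilations.
\item[(ii)] The volume product of $\J_{a,b}$ is bounded if and only if $ab>0$, and it has a maximizer if and only if $a=b$.
\end{enumerate}
\end{satz}

The unbounded cases are caused only by the position of the origin. Once polarity is taken at the Santal\'o point, the inequality of Hofst\"atter and Schuster holds for \emph{all} Minkowski endomorphisms in an asymptotically optimal form.

\begin{satz}\label{T3}
There are absolute constants $c,C>0$ such that, for every $n\geq3$, every normalized Minkowski endomorphism $\Phi$ and every $K\in\Kn$ with interior points,
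\begin{equation}\label{volineq}
|K|\leq(1+Cn^{-c})^n\,|\Phi K|
\end{equation}
and, consequently,
\begin{equation}\label{polineq}
|K||(\Phi K)^{\mathbf s}|\leq(1+Cn^{-c})^n\,|B^n|^2 .
\end{equation}
\end{satz}

If $\Phi$ is even, that is, $\Phi(-K)=\Phi K$, then $(\Phi K)^{\mathbf s}=\Phi^\circ K$, and (\ref{polineq}) bounds the volume product itself. Our proof gives $c=1/168$, a value we have not tried to optimize. We do not know whether the factor $(1+Cn^{-c})^n$ can be omitted. In particular, it remains open whether balls are maximizers for every even Minkowski endomorphism. Also, the neighborhoods in Theorem \ref{T1} come from a compactness argument and are not explicit.

The proofs rest on substitutes for the positivity of $\mu$. The first is obtained by testing $\Phi$ on bodies of revolution with the help of a theorem of Firey, an idea due to Dorrek \cite{Dorrek}. For Theorem \ref{T3} we use test bodies without rotational symmetry. They show that in high dimensions every Minkowski endomorphism is almost weakly monotone.

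\section{Background material}

We collect here notation and standard facts, for which we refer to the books of Schneider \cite{Sch} and Groemer \cite{Groemer}. The letters $c,C$ denote positive absolute constants, and $c_n,C_n$ positive constants depending only on $n$. Their values may change between occurrences.

Let $\sigma$ be the uniform probability measure on $\Sp$, let $\|\cdot\|$ be the norm of $L^2(\sigma)$, and put $\kappa_j=|B^j|$. The mean width of $K$ is $w(K)=2\int h(K,\cdot)\,d\sigma$. The Steiner point
\[s(K)=n\int h(K,u)\,u\,d\sigma(u)=\int\nabla h(K,u)\,d\sigma(u)\]
lies in the relative interior of $K$. If $o\in\mathrm{int}\,K$, then
\begin{equation}\label{polar}
|K^\circ|=\kappa_n\int h(K,u)^{-n}\,d\sigma(u).
\end{equation}
Minkowski's first inequality states that
\begin{equation}\label{mink}
V_1(L,K)=\frac1n\int h(K,u)\,dS_{n-1}(L,u)\geq|L|^{(n-1)/n}|K|^{1/n}.
\end{equation}
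The case $L=B^n$ is Urysohn's inequality $|K|\leq\kappa_n(w(K)/2)^n$. If $w(K)=2$ and $s(K)=o$, then $h(K,\cdot)=1+\sum_{k\geq2}f_k$ with spherical harmonics $f_k$ of degree $k$. Writing $\lambda_k=(k-1)(k+n-1)$, the Aleksandrov--Fenchel inequality gives
\begin{equation}\label{AF}
\left(\frac{|K|}{\kappa_n}\right)^{2/n}\leq\frac{V(K,K,B^n,\dots,B^n)}{\kappa_n}=1-\frac1{n-1}\sum_{k\geq2}\lambda_k\|f_k\|^2 .
\end{equation}

We also need Ruzsa's triangle inequality (see \cite[Section 5]{FMZ}),
\begin{equation}\label{ruzsa}
|K_1-K_3||K_2|\leq|K_1-K_2||K_2-K_3|,\qquad K_1,K_2,K_3\in\Kn .
\end{equation}
For the bodies $aM$, $-\sqrt{ab}\,M$, $bM$, it yields the known bound $|aM-bM|\leq(\sqrt a+\sqrt b)^{2n}|M|$ (cf.\ \cite{AEFO}). Since $x+\sqrt{1+x^2}\leq e^x$ for $x\geq0$, we obtain for $\delta\geq 0$,
\begin{equation}\label{diff}
|\Delta M|\leq2^n|M|\qquad\text{and}\qquad|M+\delta\Delta M|\leq e^{n\sqrt{2\delta}}\,|M|.
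\end{equation}

Every non-trivial Minkowski endomorphism is a positive multiple of a normalized one. If $\Phi$ is normalized, then $\mu(\Sp)=1$, $w(\Phi K)=w(K)$ and $s(\Phi K)=o$. By Dorrek's bound on the total variation, the set of normalized endomorphisms is metrizable, and in this set $\Phi_j\to\Phi$ and $K_j\to K$ imply $\Phi_jK_j\to\Phi K$. Convolution with $\mu$ multiplies spherical harmonics of degree $k$ by a number $a_k(\Phi)$ which depends continuously on $\Phi$. Dorrek's bound applied to all powers of $\Phi$ shows that $|a_k(\Phi)|\leq1$.

We identify zonal functions and measures with functions and measures on $[0,\pi]$ by means of the angle $\theta$ to $\bar e$, and abbreviate
\[t=\cos\theta,\qquad\rho=\sin\theta .\]
Fix a unit vector $\bar e'\perp\bar e$ and put $z=v\cdot\bar e'$ for $v\in\Sp$. On each parallel of the sphere, $z$ is distributed as $\rho\xi$, where $\xi$ is a coordinate of a uniform random point of $\mathbb S^{n-2}$. We set $m=\E|\xi|$ and note that $\E\xi^2=1/(n-1)\leq\frac\pi2m^2$.

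A \emph{profile} is a function $\psi(\theta)=h(P,(t,\rho))$ on $[0,\pi]$, where $P$ is a planar convex body symmetric about the first axis. Every profile satisfies
\begin{equation}\label{prof}
\psi\leq|t|\max\{\psi(0),\psi(\pi)\}+\rho\,\psi(\tfrac\pi2)\qquad\text{and}\qquad\psi'=-y_1\rho+y_2t\quad\text{a.e.}
\end{equation}
Here $(y_1,y_2)$ is the point of $P$ with normal $(t,\rho)$, so that $-\psi(\pi)\leq y_1\leq\psi(0)$ and $y_2\geq0$. If $0\leq\psi\leq A$, then $|\psi'|\leq A$. Since $\psi''+\psi\geq0$, the function $\psi'(\theta)+A\theta$ is then non-negative and non-decreasing.

For $K\in\Kn$ and $u\in\Sp$, let $\psi_{K,u}(\theta)$ be the mean of $h(K,tu+\rho v)$ over $v\in\Sp\cap u^\perp$. This is a profile, with the values $h(K,u)$, $h(\Pi_1K,u)$, $h(K,-u)$ at $0,\frac\pi2,\pi$. Moreover,
\begin{equation}\label{conv}
h(\Phi K,u)=\int\psi_{K,u}\,d\mu\qquad\text{and}\qquad n\int\psi_{K,u}\,t\,d\sigma=s(K)\cdot u .
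\end{equation}

Finally, for $F\in C[0,\pi]$ let $I_F(\theta)=\int_0^\theta F\,t\,\rho^{n-2}$. Firey \cite{Firey} (see also \cite[Theorem~2.2]{Dorrek}) proved that $F$ is the density of the area measure $S_1(K,\cdot)$ of a convex body of revolution if $I_F(\pi)=0$ and $0<(n-2)I_F<F\rho^{n-1}$ on $(0,\pi)$. In that case $F\ast\mu$ is the density of $S_1(\Phi K,\cdot)$, and hence $\int F\,d\mu\geq0$, as observed in \cite[Lemma 3.1]{Dorrek}. Since $I_1=\rho^{n-1}/(n-1)$, we may add a small constant to $F$ and conclude that
\begin{equation}\label{firey}
I_F(\pi)=0\ \text{ and }\ 0\leq(n-2)I_F\leq F\rho^{n-1}\quad\Longrightarrow\quad\int F\,d\mu\geq0 .
\end{equation}

\section{Generating measures of Minkowski endomorphisms}

In this section, $\Phi$ is an arbitrary normalized Minkowski endomorphism with generating measure $\mu$. We begin with two consequences of (\ref{firey}).

\begin{lem}\label{tail}
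\begin{enumerate}
\item[(i)] There exist $\gamma\in\mathbb R$, $p\in[0,1]$ and a bounded function $\tau$ on $[0,\pi]$ with $t\tau\geq0$ such that the measure $\tilde\mu=\mu+\gamma t\sigma$ satisfies, for every Lipschitz function $f$,
\begin{equation}\label{parts}
\int f\,d\tilde\mu=pf(0)+(1-p)f(\pi)+\int_0^\pi f'\tau\,d\theta .
\end{equation}
\item[(ii)] If $0<\varepsilon\leq\frac12$ and $F:[0,\pi]\to[0,1]$ is continuous and vanishes for $|t|\geq\varepsilon$, then $\int F\,d\mu\geq-C_n\varepsilon^2$.
\end{enumerate}
\end{lem}

\pf{Proof} (i) Let $\mathcal U$ be the convex cone of continuous functions $F\geq0$ which are non-decreasing on $[0,\frac\pi2]$ and non-increasing on $[\frac\pi2,\pi]$. Suppose that $F\in\mathcal U$ and $\int Ft\,d\sigma=0$, that is, $I_F(\pi)=0$. Integrating from the nearer pole gives $0\leq I_F\leq F\rho^{n-1}/(n-1)$, so $\int F\,d\mu\geq0$ by (\ref{firey}).

It follows that $-\int F_+\,d\mu\leq\int F_-\,d\mu$ whenever $F_\pm\in\mathcal U$ and $\int F_\pm t\,d\sigma=\pm1$. Choose $\gamma$ between all left and all right hand sides. Then $\int F\,d\tilde\mu\geq0$ for every $F\in\mathcal U$. By dominated convergence, every interval containing $\frac\pi2$ has non-negative $\tilde\mu$-measure. Therefore
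\[p=\inf_{\theta\geq\pi/2}\tilde\mu([0,\theta])\qquad\text{and}\qquad\tau(\theta)=p-\tilde\mu([0,\theta])\]
satisfy $0\leq p\leq1$ and $t\tau\geq0$. Integration by parts gives (\ref{parts}).

(ii) We have $|I_F|\leq\varepsilon^2$. Hence there is a $\zeta$ with $|\zeta|\leq C_n\varepsilon^2$ such that $F_1=F+\zeta t$ satisfies $I_{F_1}(\pi)=0$. Integrating from the nearer pole, we get $|I_{F_1}|\leq C_n\varepsilon^2\rho^{n-1}$. Also $F_1\geq-C_n\varepsilon^2$. Thus (\ref{firey}) applies to $F_1+C_n\varepsilon^2$ with a larger $C_n$. Since $\int t\,d\mu=0$, the claim follows. \eop

By (\ref{conv}), $\mu$ may be replaced by $\tilde\mu$ in the formula for $h(\Phi K,u)$ if $s(K)=o$. The two measures also give the same integral to functions symmetric about $\frac\pi2$. In particular, we can define
\begin{equation}\label{ab}
\alpha=\alpha(\Phi)=\int|t|\,d\mu=1-\int_0^\pi\rho|\tau|\,d\theta,\qquad\beta=\beta(\Phi)=\int\rho\,d\mu=\int_0^\pi|t||\tau|\,d\theta .
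\end{equation}

\begin{lem}\label{segment} The following statements hold:
\begin{enumerate}
\item[(i)] $\alpha,\beta\in[0,1]$, $\alpha+\beta\geq1$ and $\int_0^\pi|\tau|\,d\theta\leq2\beta$;
\item[(ii)] $\int_{|\theta-\pi/2|\leq\delta}|\tau|\,d\theta\leq40\,\delta$ for $0<\delta\leq\frac\pi4$;
\item[(iii)] $\Delta\Phi K\supseteq\alpha\,\Delta K$ and $\Delta\Phi K\supseteq\frac\beta{112}\,\Pi_1K$ for every $K\in\Kn$;
\item[(iv)] if $\beta>0$, then $|a_2(\Phi)|<1$.
\end{enumerate}
\end{lem}

\pf{Proof} For $a,b\geq0$, put $g(a,b)=\int\max\{a|t|,b\rho\}\,d\mu$. The body $L=\Phi[-\bar e,\bar e]$ is an origin-symmetric body of revolution. By (\ref{conv}) and the symmetry of $\xi$,
\[h(L,a\bar e+b\bar e')=\int\E|at+b\rho\xi|\,d\mu=\E\,g(a,b|\xi|).\]
In particular, $\alpha=h(L,\bar e)\geq0$ and $m\beta=h(L,\bar e')\geq0$. Convexity and symmetry of $L$ give
\begin{equation}\label{sub}
\max\{a\alpha,bm\beta\}\leq\E\,g(a,b|\xi|)\leq a\alpha+bm\beta .
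\end{equation}
Take $(a,b)=(|t|,\rho)$ and integrate with respect to $\sigma$. The functions $h(L,\cdot)$, $|t|$ and $m\rho$ have the same mean, so $\max\{\alpha,\beta\}\leq1\leq\alpha+\beta$. Since $|t|+\rho\geq1$, (\ref{ab}) yields $\int|\tau|\leq\beta+1-\alpha\leq2\beta$. This proves (i).

For $b<b'$, the function $\max\{a|t|,b'\rho\}-\max\{a|t|,b\rho\}$ belongs to $\mathcal U$. Hence $g(a,\cdot)$ is non-decreasing, with $g(a,0)=a\alpha$. Let $Z=|\xi|/m$. As $\E Z^2\leq\frac\pi2$, the Paley--Zygmund inequality gives $\mathbb P(Z\geq\frac12)\geq\frac17$. By (\ref{sub}),
\begin{equation}\label{g}
0\leq g(a,b)-a\alpha\leq7\,\E\big(g(a,2bZ)-a\alpha\big)\leq14\,b\beta .
\end{equation}
For $b=\tan\delta\leq2\delta$, formula (\ref{parts}) applied to $(b\rho-|t|)_+$ shows that
\[g(1,b)-\alpha=\int_{|\theta-\pi/2|\leq\delta}(b|t|+\rho)|\tau|\,d\theta .\]
Since $\rho\geq1/\sqrt2$ on this interval, (ii) follows from (\ref{g}).

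Next, (\ref{sub}), the monotonicity of $g(a,\cdot)$ and (\ref{g}) imply for $\lambda>0$,
\[\lambda\beta\leq\E\,g(a,\lambda Z)\leq g(a,1)+14\beta\,\E\big(\lambda Z\,\mathbf 1_{\{\lambda Z>1\}}\big)\leq g(a,1)+28\beta\lambda^2 .\]
With $\lambda=1/56$ and by homogeneity, we get $g(a,b)\geq b\beta/112$. Also $g(a,b)\geq a\alpha$. Origin-symmetric planar bodies are limits of sums of segments. Therefore $\psi=\psi_{\Delta K,u}$ is a uniform limit of sums of functions $\max\{a|t|,b\rho\}$. We conclude that $h(\Delta\Phi K,u)=\int\psi\,d\mu$ is at least $\alpha\psi(0)$ and at least $\beta\psi(\frac\pi2)/112$, which is (iii).

Finally, if $\beta>0$, then
\[1-a_2(\Phi)=\frac n{n-1}\int\rho^2\,d\mu=\frac{2n}{n-1}\int_0^\pi\rho|t||\tau|\,d\theta>0 .\]
In this case $\dim L\geq2$, so $\Pi_1L$ and, by (iii), $\Phi L=\Phi^2[-\bar e,\bar e]$ have interior points. Thus $\beta(\Phi^2)>0$, and the same computation gives $a_2(\Phi)^2=a_2(\Phi^2)<1$. \eop

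By (i) and (iii), $\Phi K$ has interior points whenever $K$ does, and then $o=s(\Phi K)$ is one of them.

To go further, we use the convexity of $\Phi K$ in a single plane. Let $R_\phi$ be the rotation by $\phi$ in $E=\mathrm{span}\{\bar e,\bar e'\}$, with generator $X=t\partial_z-z\partial_t$. If $h=h(K,\cdot)$, then $h(\Phi K,R_\phi\bar e)=\int h(R_\phi v)\,d\mu(v)$. Provided that $Xh$ and $X^2h$ are continuous, we may apply $\partial_\phi^2+1$ at $\phi=0$ to obtain
\begin{equation}\label{test}
\int_{\Sp}(X^2h+h)\,d\tilde\mu=\int_{\Sp}(X^2h+h)\,d\mu\geq0 .
\end{equation}
The two integrals agree because $X^2$ is symmetric on $L^2(\sigma)$ and $X^2t+t=0$.

We can now identify the cases $\beta=0$ and $\alpha=0$. The first of them goes back to Schneider~\cite{Sch74}.

\begin{lem}\label{rigid}
We have $\beta=0$ if and only if $\Phi=\J_{p,1-p}$ for some $p\in[0,1]$. If $\alpha=0$, then $\Phi=\Pi_1$.
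\end{lem}

\pf{Proof} If $\beta=0$, then $\tau=0$ a.e., and $\Phi=\J_{p,1-p}$ by (\ref{conv}) and (\ref{parts}). Conversely, these maps fix $[-\bar e,\bar e]$, so that $\beta=0$.

Let $\alpha=0$. For an even $\varphi\in C_c(\mathbb R)$, define $f(t,z)=t\varphi(z/t)$ for $t>0$ and $f(t,z)=0$ for $t\leq0$. For suitable numbers $\zeta$ and $A$, both functions $\pm(f+\zeta t)+A|t|$ are non-negative and orthogonal to linear functions on the unit circle of $E$. Each is therefore of the form $X^2h+h$, where $h$ is the support function of a convex body in $E$. Since $\int t\,d\mu=\int|t|\,d\mu=0$, (\ref{test}) gives
\[0=\int f\,d\mu=\int_{[0,\infty)}\E\,\varphi(|\xi|x)\,d\nu(x),\]
where $\nu$ is the image under $\tan$ of the restriction of $t\mu$ to $[0,\frac\pi2)$. Thus the multiplicative convolution of $\nu$ with the law of $|\xi|$ vanishes. It follows that $\nu(\{0\})=0$ and $\E|\xi|^{iy}\int x^{iy}\,d\nu(x)=0$ for all $y\in\mathbb R$. The first factor is a positive multiple of $\Gamma(\frac{1+iy}2)/\Gamma(\frac{n-1+iy}2)$ and has no zeros, so $\nu=0$. The same argument applies for $t<0$. Hence $\mu$ is concentrated at $\theta=\frac\pi2$. \eop

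Lemma \ref{segment} (iii) does not locate the origin inside $\Phi K$. Near $\Pi_1$ we need this information.

\begin{lem}\label{nearPi}
If $\Phi$ is sufficiently close to $\Pi_1$, then $\Phi K\supseteq\frac m8\Pi_1K$ for every $K\in\Kn$.
\end{lem}

\pf{Proof} Since $o\in\Phi K$, it suffices to show that $\int\psi\,d\mu\geq m/8$ for all profiles with $\psi(\frac\pi2)=1$. After adding a multiple of $t$, we may assume that $\psi(0)=\psi(\pi)=\ell\geq0$. Then
\[\max\{\ell|t|,\rho-\ell|t|\}\leq\psi\leq\ell|t|+\rho .\]
By (\ref{sub}), $\E\,g(\ell,|\xi|)\geq m\beta$. Equivalently, $\ell\alpha\geq\int\E\min\{\ell|t|,\rho|\xi|\}\,d\mu$. Consequently,
\[\int\psi\,d\mu\geq\int\chi\,d\mu,\qquad\text{where}\quad\chi=(\psi-\ell|t|)+\E\min\{\ell|t|,\rho|\xi|\}.\]
Distinguishing whether or not $\ell|t|\leq\rho/4$, we see that $m\rho/4\leq\chi\leq2\rho$.

Divide the two summands of $\chi$ by $\rho$ and regard them, on either side of $\frac\pi2$, as functions of $x=|t|/\rho\in(0,\infty)$. The first is convex, the second is concave, and both take values in $[0,1]$. Their derivatives are thus bounded by $1/x$. Together with $0\leq\chi\leq2\rho$, this shows that the functions $\chi$ are equicontinuous outside each neighborhood of $\frac\pi2$.

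Let $\zeta:[0,\pi]\to[0,1]$ be continuous, equal to $1$ for $|t|\leq\varepsilon/2$ and to $0$ for $|t|\geq\varepsilon$. Put $F=\zeta\cdot(\chi-m\rho/4)$. By Lemma \ref{tail} (ii), we can fix $\varepsilon=\varepsilon(n)$ such that $\int F\,d\mu\geq-m/16$. The functions $\chi-F$ form a relatively compact subset of $C[0,\pi]$ and equal $m/4$ at $\frac\pi2$. Since total variations are bounded, $\int(\chi-F)\,d\mu\to m/4$ uniformly in $\psi$ as $\Phi\to\Pi_1$. \eop

The last result of this section is the main ingredient of Theorem \ref{T3}. For a non-negative measure $\tilde\mu$ it would hold without the error term. Its proof is given in the Appendix.

\begin{prop}\label{almost}
Every non-negative profile $\psi$ satisfies
\[\int\psi\,d\tilde\mu\geq\min\psi-Cn^{-1/21}\max\psi .\]
\end{prop}

\section{Proof of the main results}

We first examine the volume product along sequences of bodies that degenerate or tend to a ball. From this we deduce Theorem \ref{T2} and then Theorem \ref{T1}. The section ends with the proof of Theorem \ref{T3}. All endomorphisms may be assumed to be normalized, so that the volume product of a ball is $\kappa_n^2$.

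\begin{lem}\label{needle}
Let $K\in\Kn$ have interior points and diameter $2R$, and let $r$ be the minimum of $h(\Pi_1K,\cdot)$ on $\Sp$. Then $r\leq R$, $w(K)/2\leq r+mR$ and
\[|\Pi_1K|\geq\frac mn\left(\frac{mR}r\right)^{n-2}|K| .\]
\end{lem}

\pf{Proof} Clearly $r\leq R$. If the minimum is attained at $u$, then a translate of $K$ lies in $K|u^\perp+[-Ru,Ru]$. This gives the bound on $w(K)$ and, by Urysohn's inequality in $u^\perp$, $|K|\leq2R\kappa_{n-1}r^{n-1}$. On the other hand, $\Pi_1K$ contains $rB^n$ and the image of a diameter of $K$, which is an $(n-1)$-dimensional ball of radius $mR$. It thus contains a double cone of volume $\frac2n\kappa_{n-1}(mR)^{n-1}r$. \eop

\begin{prop}\label{seq}
Suppose that $\Phi_j\to\Phi$, where $\beta(\Phi)>0$. Let $K_j\to K$, where each $K_j$ has interior points, $w(K_j)=2$ and $s(K_j)=o$.
\begin{enumerate}
\item[(i)] If $K$ has no interior points, then $|K_j||\Phi_j^\circ K_j|\to0$.
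\item[(ii)] If $K=B^n$ and $K_j\neq B^n$ for all $j$, then $|K_j||\Phi_j^\circ K_j|<\kappa_n^2$ for all large $j$.
\end{enumerate}
\end{prop}

\pf{Proof} (i) If $\dim K\geq2$, or if $K$ is a segment and $\alpha(\Phi)>0$, then $\Phi K$ has interior points by Lemma \ref{segment} (iii). Hence $|\Phi_j^\circ K_j|$ is bounded, while $|K_j|\to0$. In the remaining case, $K$ is a segment and $\Phi=\Pi_1$ by Lemma \ref{rigid}. Lemma \ref{nearPi} and (\ref{BS}) then give, for large $j$,
\[|K_j||\Phi_j^\circ K_j|\leq C_n|K_j||\Pi_1^\circ K_j|\leq C_n|K_j|/|\Pi_1K_j| .\]
This tends to zero by Lemma \ref{needle}, because $r/R\to0$ along $K_j$ and $n\geq3$.

(ii) By Lemma \ref{segment} (iv), we can fix $\eta\in(0,\frac12)$ with $a_2(\Phi)^2<1-\eta$. Then fix $N\geq2$ with $\eta\lambda_N\geq(n-1)(n+2)$. Suppressing the index $j$, write $h(K_j,\cdot)=1+f$ with $f=\sum_{k\geq2}f_k\neq0$. The function $f\ast\mu_j$ has mean zero and tends to zero uniformly. Taylor's formula in (\ref{polar}) gives
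\begin{equation}\label{loc1}
\log\frac{|\Phi_j^\circ K_j|}{\kappa_n}\leq\frac{n(n+1)}2\sum_{k\geq2}a_k(\Phi_j)^2\|f_k\|^2+o(\|f\|^2).
\end{equation}

Since $K_j$ need not be smooth, we estimate its volume by comparison. The function $g=\sum_{k\leq N}f_k$ tends to zero in a fixed finite dimensional space. For large $j$, $1+g$ is therefore the support function of a smooth body $L$. The density of $S_{n-1}(L,\cdot)$ is $1+\Delta_{\mathbb S}\,g+(n-1)g+O(\|f\|^2)$, where $\Delta_{\mathbb S}$ is the spherical Laplacian. As $f-g$ is orthogonal to all harmonics of degree at most $N$, we have $V_1(L,K_j)=|L|+O(\|f\|^3)$. By (\ref{mink}) and the multilinearity of mixed volumes,
\begin{equation}\label{loc2}
\log\frac{|K_j|}{\kappa_n}\leq\log\frac{|L|}{\kappa_n}+O(\|f\|^3)=-\frac n2\sum_{k\leq N}\lambda_k\|f_k\|^2+O(\|f\|^3).
\end{equation}
For the higher harmonics, (\ref{AF}) yields
\begin{equation}\label{loc3}
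\log\frac{|K_j|}{\kappa_n}\leq-\frac n{2(n-1)}\sum_{k>N}\lambda_k\|f_k\|^2 .
\end{equation}
Add $1-\eta$ times (\ref{loc2}) and $\eta$ times (\ref{loc3}) to (\ref{loc1}). We have $\lambda_2=n+1$, $\lambda_k\geq2(n+2)$ for $k\geq3$, and $|a_k(\Phi_j)|\leq1$. So for large $j$, all coefficients of the $\|f_k\|^2$ lie below a fixed negative number. \eop

\pf{Proof of Theorem \ref{T2}} (i) By Lemma \ref{rigid}, $\beta(\Phi)>0$. The volume product is invariant under translations and dilations. We can therefore choose a convergent maximizing sequence with $w(K_j)=2$ and $s(K_j)=o$. By Proposition \ref{seq} (i), its limit has interior points, and by continuity it is a maximizer. The local statement follows from Proposition \ref{seq} (ii).

(ii) Let $\Phi=\J_{p,1-p}$. For $p\in\{0,1\}$ the volume product is unbounded by \cite[Theorem 4.1]{HS}, and for $p=\frac12$ we have $\Phi=\Delta$. Assume that $p\notin\{0,\frac12,1\}$. For $K$ with interior points and $x\in K$, put
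\[P_K(x)=\kappa_n|K|\int\big(p\,h(K-x,v)+(1-p)\,h(K-x,-v)\big)^{-n}\,d\sigma(v).\]
Then $|K||\Phi^\circ K|=P_K(s(K))$, and $P_{AK}(Ax)=P_K(x)$ for $A\in\mathrm{GL}(n)$. The expression in parentheses is at least $2\min\{p,1-p\}\,h(\Delta K,v)$. Since $|K||\Delta^\circ K|\leq\kappa_n^2$, the supremum $S$ of the volume product is finite. Moreover, $P_K$ is continuous on $K$ and, as $p\neq\frac12$, strictly convex.

If $h(K,\cdot)$ is differentiable at $\pm u$, let $x_u=\frac12(\nabla h(K,u)+\nabla h(K,-u))$. For $A_\lambda=\mathrm{Id}+\lambda\,u\otimes u$, dominated convergence gives
\[A_\lambda^{-1}s(A_\lambda K)=\int\nabla h(K,A_\lambda v)\,d\sigma(v)\longrightarrow x_u\qquad\text{as }\lambda\to\infty .\]
Hence $P_K(x_u)\leq S$.

We apply this first to $K=\mathrm{conv}(B^n\cup\{\bar e/\cos2\varepsilon\})$ and a unit vector $u$ at angle $\varepsilon$ from $\bar e$. Here $x_u=\frac12(\bar e/\cos2\varepsilon-u)$ has length $\varepsilon/2+O(\varepsilon^2)$. The function $h(K,\cdot)-1$ is $O(\varepsilon^2)$ and is supported on a cap of measure $O(\varepsilon^{n-1})$. For small $\varepsilon$, we obtain
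\[S\geq P_K(x_u)\geq\kappa_n^2\Big(1+\frac{n+1}8(2p-1)^2\varepsilon^2-O(\varepsilon^3)\Big)>\kappa_n^2 .\]
Now suppose that some $K$ is a maximizer. Since $s(K)=\int x_u\,d\sigma(u)$ and $P_K(x_u)\leq S=P_K(s(K))$, strict convexity forces $x_u=s(K)$ for almost all $u$. Then $h(K,u)-h(K,-u)=2s(K)\cdot u$, so $K$ is centrally symmetric. But this means $S=|K||K^{\mathbf s}|\leq\kappa_n^2$, a contradiction. \eop

\pf{Proof of Theorem \ref{T1}} Let $\mathcal G$ be the cone in question. It is convex because, by (\ref{polar}), $|\Phi^\circ K|$ is a convex function of $\Phi$. Let $\Phi\in\mathcal G$. By Theorem \ref{T2} (ii) and since $\Delta\notin\mathcal G$, $\Phi$ is not of the form $\J_{a,b}$. Hence $\beta(\Phi)>0$.

Assume that $\Phi_j\to\Phi$ with $\Phi_j\notin\mathcal G$. Then there are bodies $K_j\neq B^n$ with $w(K_j)=2$, $s(K_j)=o$ and $|K_j||\Phi_j^\circ K_j|\geq\kappa_n^2$. A subsequence converges to some $K$, which has interior points by Proposition \ref{seq} (i). By continuity, $|K||\Phi^\circ K|\geq\kappa_n^2$, so $K=B^n$. This contradicts Proposition \ref{seq} (ii). Thus $\mathcal G$ is open.

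The remaining assertions follow from the theorem of Hofst\"atter and Schuster and from Theorem \ref{T2} (ii), applied to $\J_{p,1-p}$ with $p\to\frac12$. \eop

\pf{Proof of Theorem \ref{T3}} By (\ref{BS}) for $\Phi K$, it suffices to prove (\ref{volineq}). Let $w(K)=2$, $s(K)=o$ and $M=\Phi K$. By (\ref{diff}) and Lemma \ref{segment} (iii),
\begin{equation}\label{crude}
|M|\geq2^{-n}|\Delta M|\geq\max\big\{(\alpha/2)^n|\Delta K|,\ (\beta/224)^n|\Pi_1K|\big\}.
\end{equation}
Since $\max\{\alpha,\beta\}\geq\frac12$, the Brunn--Minkowski inequality and Lemma \ref{needle} give $|M|\geq c_n|K|$. We may thus assume that $n$ exceeds any given absolute constant. With $\varepsilon=n^{-1/21}$, we will show that
\begin{equation}\label{goal}
|K|\leq\exp(Cn\varepsilon^{1/8})\,|M| .
\end{equation}

We first claim that, for a suitable absolute constant $C_0$,
\begin{equation}\label{plusN}
|K|\leq|M+N|,\qquad\text{where}\quad N=C_0\,\varepsilon\,(2\Delta K+\Pi_1K).
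\end{equation}
For $L\in\Kn$ with interior points, consider the non-negative profile
\[\psi=\frac1n\int\psi_{K,u}\,dS_{n-1}(L,u).\]
By (\ref{conv}) and (\ref{prof}), $\int\psi\,d\tilde\mu=V_1(L,M)$ and $\max\psi\leq V_1(L,2\Delta K+\Pi_1K)$.

To bound $\psi(\theta)$ from below, take the rotation through $\theta$ in each of $\lfloor n/2\rfloor$ mutually orthogonal planes, and let $U$ be its conjugate by a Haar random element of $\mathrm{SO}(n)$. The law of $Uu$ is invariant under the stabilizer of $u$. The angle $\theta'$ between $u$ and $Uu$ satisfies $\sin\frac{\theta'}2=\sqrt{1-y^2}\,\sin\frac\theta2$. Here $y=0$ if $n$ is even, and $y$ is a coordinate of a uniform random point of $\Sp$ if $n$ is odd. Hence $0\leq\theta-\theta'\leq2\arcsin|y|\leq\pi|y|$. By (\ref{mink}),
\[\psi(\theta)+\frac\pi{\sqrt n}\max\psi\geq\E\,\psi(\theta')=\E\,V_1(L,U^{-1}K)\geq|L|^{(n-1)/n}|K|^{1/n}.\]
Proposition \ref{almost} now yields $V_1(L,M+N)\geq|L|^{(n-1)/n}|K|^{1/n}$. The choice $L=M+N$ proves (\ref{plusN}).

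With $r,R$ as in Lemma \ref{needle}, we distinguish three cases.

\smallskip
\emph{Case 1: $\beta\leq\varepsilon^{1/4}$.} Then $\alpha\geq\frac12$, so $\Delta K\subseteq2\Delta M$. By (\ref{prof}), $\psi_{K,u}'\tau\geq-2h(\Delta K,u)\rho|\tau|$. Since $\int\rho|\tau|=1-\alpha\leq\beta$, formula (\ref{parts}) gives
\[pK+(1-p)(-K)\subseteq M+2\beta\Delta K\subseteq M+4\beta\Delta M .\]
The Brunn--Minkowski inequality and (\ref{diff}) imply (\ref{goal}).

\smallskip
\emph{Case 2: $\beta>\varepsilon^{1/4}$ and $r\leq\beta/1000$.} Then $mR\geq1-r\geq\frac12$. By (\ref{crude}) and Lemma \ref{needle},
\[|M|\geq\frac{m\beta^2}{500^2\,n}\left(\frac{500}{224}\right)^n|K|\geq|K|\]
for large $n$, because $m\geq c/\sqrt n$.

\smallskip
\emph{Case 3: $\beta>\varepsilon^{1/4}$ and $r>\beta/1000$.} By Lemma \ref{segment} (iii), $\Delta M\supseteq c\,\varepsilon^{1/2}B^n$. The ball $D=\varepsilon^{3/4}B^n$ therefore lies in $C\varepsilon^{1/4}\Delta M$. The body $N$ is origin-symmetric, with $w(N)=6C_0\varepsilon$. Using (\ref{plusN}), (\ref{ruzsa}), (\ref{diff}) and Urysohn's inequality, we arrive at
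\[|K|\leq|M+D|\,\frac{|D+N|}{|D|}\leq\exp(Cn\varepsilon^{1/8})\,|M|\,(1+3C_0\varepsilon^{1/4})^n .\]
This proves (\ref{goal}), and hence (\ref{volineq}) with $c=1/168$. \eop

\section{Appendix}

It remains to prove Proposition \ref{almost}. We keep the notation of Section 3 and start with smooth functions. We write $\|\eta\|_{C^3}$ for the largest of the supremum norms of $\eta,\eta',\eta'',\eta'''$.

\begin{lem}\label{smooth}
If $\eta\in C^3[-1,1]$ is non-negative, then $\int t^2\eta(t)\,d\tilde\mu\geq-Cn^{-1/3}\|\eta\|_{C^3}$.
\end{lem}

\pf{Proof} Assume that $\|\eta\|_{C^3}=1$. Let $b=n^{1/3}$ and $q(z)=b^{-2}\log\cosh(bz)$. On $[-1,1]$,
\[|q|,|q'|\leq\frac1b,\quad|q|\leq z^2,\quad|q'|\leq|z|,\quad0\leq q''\leq1,\quad1-q''\leq b^2z^2,\quad|q'''|\leq2b^2|z| .\]
Consider the function $h=6/b+\eta(t)q(z)$ on $\Sp$. Along a curve on which $\ddot t=-t$ and $\ddot z=-z$,
\begin{equation}\label{second}
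\ddot h+h=\frac6b+\eta\,q''\dot z^2+(2\eta'\dot t\dot z-\eta z)\,q'+(\eta''\dot t^2-\eta't+\eta)\,q .
\end{equation}
On a great circle with unit speed, each of the last two terms is at least $-3/b$. So $\ddot h+h\geq0$ on all great circles, and $h$ is a support function.

Formula (\ref{second}) also holds along the orbits of $R_\phi$, where $\dot t=-z$ and $\dot z=t$. Thus $X^2h+h=6/b+t^2\eta+Q(t,z)$ with
\[Q=t^2\eta\,(q''-1)-(2t\eta'+\eta)\,zq'+(z^2\eta''-t\eta'+\eta)\,q .\]
We have $Q(t,0)=0$, $|\partial_tQ|\leq Cb^2z^2$ and $|\partial_zQ|\leq Cb^2|z|$. The mean $\bar Q(\theta)=\E\,Q(t,\rho\xi)$ over a parallel therefore vanishes at $0$ and $\pi$, and $|\bar Q'|\leq Cb^2\,\E\xi^2\leq Cb^2/n$. By (\ref{parts}) and Lemma~\ref{segment}~(i), $|\int\bar Q\,d\tilde\mu|\leq Cb^2/n$. Now (\ref{test}) gives $\int t^2\eta\,d\tilde\mu\geq-6/b-Cb^2/n$. \eop

A uniform approximation of a profile by smooth functions would not suffice, since we have no dimension-free bound on the total variation of $\tilde\mu$. Instead we smooth from one side, so that the sign of $\tau$ can be used.

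\pf{Proof of Proposition \ref{almost}} Let $A=\max\psi$, $f=\psi-\min\psi$ and $\delta=n^{-1/21}/10$. Let $\hat f:\mathbb R\to[0,A]$ be the continuous function which agrees with $f$ on $[\delta,\frac\pi2-3\delta]$ and is constant on either side of this interval. Fix a smooth probability density $\omega$ supported in $(0,1)$ and put
\[f_1(\theta)=\int_0^1\hat f(\theta-\delta y)\,\omega(y)\,dy .\]
Then $f_1$ is constant for $\theta\leq\delta$ and for $\theta\geq\frac\pi2-2\delta$. On $[0,\frac\pi2]$, define $F=\zeta f_1$. Here $\zeta$ is smooth and non-increasing, equals $1$ for $\theta\leq\frac\pi2-2\delta$ and $0$ for $\theta\geq\frac\pi2-\delta$, and satisfies $|\zeta^{(j)}|\leq C\delta^{-j}$ for $j\leq3$. Then
\[F\geq0,\qquad F'\leq f_1',\qquad|F(0)-f(0)|\leq A\delta,\qquad|F^{(j)}|\leq CA\delta^{-j}\quad(j\leq3).\]

Recall that $|f'|\leq A$ and that $f'(\theta)+A\theta$ is non-negative and non-decreasing. We estimate $f'(\theta)-\hat f'(\theta-\delta y)$ for $y\in(0,1)$. If $\theta-\delta y\in(\delta,\frac\pi2-3\delta)$, it is at least $-A\delta$. If $\theta-\delta y<\delta$, then $\theta<2\delta$ and it is at least $-2A\delta$. If $\theta-\delta y>\frac\pi2-3\delta$, it is at least $-A$. Hence
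\[(f-F)'\geq-2A\delta-A\,\mathbf 1_{\{\theta>\pi/2-3\delta\}}\qquad\text{a.e.\ on }[0,\tfrac\pi2].\]
Define $F$ on $[\frac\pi2,\pi]$ by the same construction in the variable $\pi-\theta$. Since $t\tau\geq0$, formula (\ref{parts}) and Lemma \ref{segment} (i), (ii) yield
\[\int(f-F)\,d\tilde\mu\geq-A\delta-4A\delta-120A\delta .\]

The function $F$ is constant within distance $\delta$ of the poles and vanishes within distance $\delta$ of $\frac\pi2$. Thus $F=t^2\eta(t)$ with a smooth $\eta\geq0$. Using $\frac d{dt}=-\frac1\rho\frac d{d\theta}$, we see that the derivatives of $\eta$ up to order three are bounded by $CA\delta^{-6}$ for $|t|\geq\frac12$ and by $CA\delta^{-5}$ for $|t|\leq\frac12$. As $\tilde\mu$ has total mass one, Lemma \ref{smooth} gives
\[\int\psi\,d\tilde\mu-\min\psi=\int f\,d\tilde\mu\geq-CA\,(\delta+n^{-1/3}\delta^{-6})\geq-CA\,n^{-1/21}.\]
This completes the proof. \eop

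\end{document}
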